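\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\title{Hamiltonicity of Stochastic Kronecker Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic Kronecker graph the edges appear independently, with probabilities given by a Kronecker power of a fixed symmetric matrix $P\in[0,1]^{k\times k}$. We determine, for every $P$, whether this graph is Hamiltonian. Let $h$ be the infimum of $\|Pf\|_p/\|f\|_p$ over nonnegative vectors $f$ and exponents $0<p\le1$. The graph is asymptotically almost surely Hamiltonian if $P$ is fully indecomposable and $h>1$. In all other cases, including $h=1$, it is asymptotically almost surely not Hamiltonian. For $k=2$ the threshold is that of connectivity, but already for $k=3$ a connected graph with polynomially large degrees can fail to have a near-perfect matching. The proof adapts the correspondence of Radcliffe and Young between adjacency in the graph and a Markov chain on $[k]$.
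\end{abstract}

\section{Introduction}

After locating the emergence of the giant component, Erd\H{o}s and R\'enyi \cite{ER} asked when a random graph first has a path through all of its vertices. The work of P\'osa \cite{Posa}, Koml\'os and Szemer\'edi \cite{KS}, Bollob\'as \cite{Bol} and others showed that the only obstacle to a Hamilton cycle in $\mathcal G(n,p)$ is a vertex of degree less than two. The same question has since been studied in many other models; see the bibliography \cite{Frieze}. We answer it for the stochastic Kronecker graph, where the obstacle turns out to be of a different kind.

Fix $k\ge2$ and a symmetric matrix $P\in[0,1]^{k\times k}$ with column sums $c_1\le\dots\le c_k$. The $t^{\rm th}$-order stochastic Kronecker graph $G$ generated by $P$ has as vertices the $n=k^t$ words in $[k]^t$. Distinct words $u$ and $v$ are adjacent, independently of all other pairs, with probability
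\[
P^{\otimes t}_{uv}=\prod_{i=1}^tP_{u_iv_i}.
\]

Leskovec, Chakrabarti, Kleinberg and Faloutsos \cite{LCKF} introduced this model for real networks, and most of the rigorous work on it concerns $k=2$. There the giant component and connectivity were studied by Mahdian and Xu \cite{MX} and by Horn and Radcliffe \cite{HR}, the degrees and small subgraphs by Kang, Karo\'nski, Koch and Makai \cite{KKKM}, and the diameter by \L uczak and Tabor \cite{LT}. Closest to our subject is the theorem of Banaszak \cite{Ban} that for $k=2$ the graph has a perfect matching as soon as it is connected. For arbitrary $k$, Radcliffe and Young \cite{RY} found the thresholds for the giant component and for connectivity, which are $\prod_ic_i=1$ and $c_1=1$. To our knowledge the threshold for Hamiltonicity was not known even for $k=2$, nor was the threshold for perfect matchings known for $k\ge3$.

Let $W$ be the graph on $[k]$, with loops allowed, in which $i\sim j$ when $P_{ij}>0$. Write $N(I)$ for the set of vertices that have a neighbor in $I$. The matrix $P$ is \emph{fully indecomposable} if $|N(I)|>|I|$ for every nonempty proper subset $I$ of $[k]$. This holds, for example, if all entries of $P$ are positive. With $\|f\|_p=(\sum_if_i^p)^{1/p}$, define
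\[
h=h(P)=\inf_{0<p\le1}\ \inf_{f\in[0,\infty)^k\setminus\{0\}}\frac{\|Pf\|_p}{\|f\|_p}.
\]
Our main result is the following classification.

\begin{theorem}\label{T:main}
Let $G$ be the $t^{\rm th}$-order stochastic Kronecker graph generated by a symmetric matrix $P\in[0,1]^{k\times k}$, and let $n=k^t$.
\begin{enumerate}
\item\label{M:dec} If $P$ is not fully indecomposable, then for all large $t$ the graph $G$ is not Hamiltonian.
\item\label{M:sub} If $P$ is fully indecomposable and $h\le1$, then the number of vertices missed by a largest matching of $G$ tends to infinity in probability. In particular, $G$ is asymptotically almost surely not Hamiltonian.
\item\label{M:ham} If $P$ is fully indecomposable and $h>1$, then there is a constant $\zeta>0$ such that, for all large $t$, the graph $G$ is Hamiltonian with probability at least $1-e^{-n^\zeta}$.
\item\label{M:pack} If $P$ is fully indecomposable and $h>1$, then the maximum number of edge-disjoint Hamilton cycles in $G$ is asymptotically almost surely $(h+o(1))^t$.
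\end{enumerate}
\end{theorem}

Items (\ref{M:sub}) and (\ref{M:ham}) also decide, for every fully indecomposable $P$, whether $G$ has a matching that misses at most one vertex. Two special cases take a simple form. The first strengthens Banaszak's theorem when $\beta+\gamma>1$, and the second involves no randomness.

\begin{cor}\label{C:special}
\begin{enumerate}
\item Let $P=\left[\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right]$ with $\gamma\le\alpha$. Asymptotically almost surely, $G$ is Hamiltonian if $\beta+\gamma>1$ and is not Hamiltonian if $\beta+\gamma\le1$.
\item Let $W$ be a graph on at least two vertices. For all large $t$, the $t^{\rm th}$ direct power of $W$ is Hamiltonian if and only if the adjacency matrix of $W$ is fully indecomposable.
\end{enumerate}
\end{cor}

The exponent $p=1$ contributes exactly $c_1$ to the infimum defining $h$, so $h\le c_1$. The smaller exponents detect large sets of vertices that compete for too few neighbors. For instance, let
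\[
P=\begin{bmatrix}0.02&0.02&1\\0.02&0.02&1\\1&1&1\end{bmatrix}.
\]
Here $c_1=1.04$, so $G$ is asymptotically almost surely connected and all of its degrees are at least a fixed power of $n$. However, $f=(1,1,0)$ has $\|Pf\|_{1/2}=(0.4+\sqrt2)^2<4=\|f\|_{1/2}$. Thus $h<1$, and $G$ has no near-perfect matching.

Several general theorems on Hamiltonicity are relevant. Johansson \cite{Joh} treats random graphs with independent edges under spectral and degree conditions which make minimum degree the only obstacle. Garbe, Hladk\'y and Piga \cite{GHP} characterize the fixed graphons whose dense samples are Hamiltonian, and they too find an obstacle coming from fractional matchings. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} prove that strong expanders are Hamiltonian, and Brada\v{c} and Janzer \cite{BJ} prove this for nearly regular weak expanders that are far from bipartite and have at least polylogarithmic degree. The last result is the natural tool when all the $c_i$ agree. Otherwise the degrees of $G$ range over different powers of $n$, and the main difficulty is to decide whether this irregularity can be overcome. Our proof does not use these theorems.

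The key idea comes from Radcliffe and Young \cite{RY}. They observed that the letter frequencies of a random neighbor of a word are given by one step of a Markov chain on $W$. They then divided the graph into a core, where the frequencies are nearly stationary and a spectral gap is available, and the remaining vertices, which the chain carries toward the core. They use the simple random walk. A spanning cycle must treat all vertices equally, so we instead use a chain with uniform stationary distribution in the core, and outside the core we choose chains that increase the entropy of the frequencies. The condition $h>1$ says that $G$ has enough edges to follow these chains. The resulting expansion gives perfect matchings, which we assemble into a single cycle with an Euler tour.

\section{Definitions and Tools}

Constants may depend on $P$, and asymptotic statements refer to the length of the words. We write $\omega$ for the least positive entry of $P$. The direct power $W^{\otimes m}$ is the graph on $[k]^m$, with loops allowed, in which $x\sim y$ when $x_i\sim y_i$ for every $i$. We regard a graph as a digraph with both orientations of each edge. A \emph{cycle factor} is a permutation $\rho$ of the vertices such that every $(x,\rho(x))$ is an arc. Its cycles may have length one or two.

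In any graph, $N(S)$ is the set of vertices with a neighbor in $S$; it may meet $S$. The complement of a set $U$ is $\overline U$. For a matrix $R$ we put $R(S,U)=\sum_{x\in S,\,y\in U}R_{xy}$, and for a vector $f$ we put $f^{\otimes m}(x)=\prod_if_{x_i}$.

As in \cite{RY}, the \emph{signature} of a word is the probability vector $\sigma$ in which $\sigma_i$ is the proportion of letters equal to $i$. Words of length $s$ have at most $(s+1)^k$ signatures. We write $\sigma^*$ for the uniform probability vector and $H(\sigma)=-\sum_i\sigma_i\ln\sigma_i$ for entropy.

\subsection{Markov chains on $W$}

A \emph{chain} is a stochastic $k\times k$ matrix $K$ with $K_{ij}=0$ whenever $P_{ij}=0$. It is \emph{balanced} if it is symmetric and is positive wherever $P$ is. The \emph{rate} of $K$ at a probability vector $\sigma$ is
\[
r(\sigma,K)=\sum_{i,j}\sigma_iK_{ij}\ln\frac{P_{ij}}{K_{ij}},
\]
where terms with $K_{ij}=0$ vanish. The rate is linear in $\sigma$, continuous and concave in $K$, and at least $\ln\omega$. Informally, a vertex of $G$ with signature $\sigma$ has about $e^{t\,r(\sigma,K)}$ neighbors that look as if $K$ had been applied to each of its letters. We need only the following form of this, which is standard in the method of types \cite{CK}.

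\begin{lemma}\label{L:typical}
Let $K$ be a chain, let $x\in[k]^s$ have signature $\sigma$, and put $\tau=\sigma K$. Choose $y\in[k]^s$ with probability $K^{\otimes s}_{xy}$. Then $\ln(P^{\otimes s}_{xy}/K^{\otimes s}_{xy})$ has mean $s\,r(\sigma,K)$ and $\ln\tau^{\otimes s}(y)$ has mean $-sH(\tau)$. Both have variance $O(s)$, uniformly in $x$ and $K$.
\end{lemma}

\begin{proof}
Each variable is a sum of $s$ independent terms, and the means follow from the definitions. As $z\ln^2z\le1$ on $(0,1]$, the second moments of the terms add up to
\[
s\sum_{i,j}\sigma_iK_{ij}\ln^2\frac{P_{ij}}{K_{ij}}\le2s(\ln^2\omega+k)
\qquad\text{and}\qquad s\sum_j\tau_j\ln^2\tau_j\le sk,
\]
respectively.
\end{proof}

Let $W'$ be the graph on $[k]$ in which distinct letters are adjacent when they have a common neighbor in $W$.

\begin{lemma}\label{L:basic}
Let $P$ be fully indecomposable.
\begin{enumerate}
\item\label{B:conn} Every letter has at least two neighbors in $W$, and $W'$ is connected.
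\item\label{B:factor} Every arc of $W^{\otimes m}$ lies in a cycle factor, and a balanced chain exists.
\item\label{B:gap} If $Q$ is balanced, then $H(\sigma Q)>H(\sigma)$ for all $\sigma\ne\sigma^*$. Moreover, there is $\phi\in(0,\frac13]$ such that for all $m$ and all $S,U\subseteq[k]^m$ with $|S|\le k^m/2$ and $|U|\le(1+3\phi)|S|$,
\[
Q^{\otimes m}(S,\overline U)\ge\phi|S|.
\]
In particular, $W^{\otimes m}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the definition applied to singletons. If $[k]$ is split into nonempty sets $I$ and $J$, then $|N(I)|+|N(J)|>k$. Hence $N(I)$ meets $N(J)$, and $W'$ is connected.

Let $i\sim j$. Every $I\subseteq[k]\setminus\{i\}$ has $|N(I)\setminus\{j\}|\ge|I|$, so by Hall's theorem some cycle factor of $W$ sends $i$ to $j$. Acting on each coordinate separately gives the claim for $W^{\otimes m}$. The cycle factors of $W$ are closed under inversion, so the average of their permutation matrices is balanced.

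A balanced $Q$ is doubly stochastic. By strict concavity of $-z\ln z$, we have $H(\sigma Q)\ge H(\sigma)$, with equality only if $\sigma$ is constant on each $N(j)$. As $W'$ is connected, equality forces $\sigma=\sigma^*$. Also $Q^2$ is irreducible, so all but one of the eigenvalues of $Q$ have absolute value at most some $\lambda<1$. The same then holds for $Q^{\otimes m}$. For $|S|\le k^m/2$ this gives
\[
\|Q^{\otimes m}\one_S\|_2^2\le\frac{|S|^2}{k^m}+\lambda^2\Big(|S|-\frac{|S|^2}{k^m}\Big)\le\frac{1+\lambda^2}2|S|.
\]
By Cauchy--Schwarz, $Q^{\otimes m}(S,U)\le\big(\frac{1+\lambda^2}2(1+3\phi)\big)^{1/2}|S|$, which is at most $(1-\phi)|S|$ when $\phi$ is small. Taking $U=S$ shows that no component has at most $k^m/2$ vertices.
\end{proof}

\subsection{Tools and Notation}

We use the following consequence of the Berry--Esseen theorem. Let $\xi$ be a nonconstant random variable with finitely many values. If $Z$ is a sum of independent random variables, $\nu$ of which are copies of $\xi$, then
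\begin{equation}\label{E:anti}
\sup_z\Prob(z\le Z<z+1)\le\frac{C_\xi}{\sqrt{1+\nu}},
\end{equation}
where $C_\xi$ depends only on $\xi$. The next lemma is a form of McDiarmid's coupling \cite{McD}.

\begin{lemma}\label{L:McD}
Let a finite set be partitioned into bundles $E_1,E_2,\dots$, and let $\mathcal F$ be a family of subsets, each meeting every bundle at most once. Let $X$ contain each element of $E_i$ independently with probability $q_i$. Let $X'$ contain the whole of $E_i$ with probability $q_i$ and none of it otherwise, independently for each $i$. Then $X$ is at least as likely as $X'$ to contain a member of $\mathcal F$.
\end{lemma}

\begin{proof}
Change the rule for one bundle $E_i$ at a time, conditioning on all the other bundles. Either the event is already decided, or there is a nonempty $E'\subseteq E_i$ such that it occurs exactly when some element of $E'$ is chosen. In the latter case its probability changes from $q_i$ to $1-(1-q_i)^{|E'|}\ge q_i$.
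\end{proof}

For $0<\phi\le1$, a bipartite graph with two sides of size $\nu\ge2$ is a \emph{$\phi$-expander} if $|N(S)|\ge(1+\phi)|S|$ for every subset $S$ of either side with $|S|\le\nu/2$. In a $\phi$-expander, suppose that $S$ and $T$ lie on opposite sides, have no edges between them, and satisfy $|S|\le|T|$. Then
\begin{equation}\label{E:hole}
\nu-|S|-|T|\ge\phi|S|.
\end{equation}
This is immediate when $|S|\le\nu/2$. The case $|S|>\nu/2$ cannot occur, since a subset of $S$ of size $\lfloor\nu/2\rfloor$ would have more than $\lfloor\nu/2\rfloor\ge\nu-|T|$ neighbors.

\begin{lemma}\label{L:matching}
Let $\Gamma$ be a $\phi$-expander.
\begin{enumerate}
\item\label{X:extend} For every matching $M$ of $\Gamma$, some perfect matching of $\Gamma$ contains at least $\phi|M|/2$ edges of $M$.
\item\label{X:colors} Color the vertices with $c\ge2$ colors, so that each color appears the same positive number of times on both sides. Then $\Gamma$ has a perfect matching whose edges, viewed as edges between colors, form a graph on the colors with at most $(1-\phi^2/16)c$ components.
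\end{enumerate}
\end{lemma}

\begin{proof}
Give a vertex demand $b(v)=1-\phi/2$ if $M$ covers it, and $b(v)=1$ otherwise. Each side has total demand $\nu-\phi|M|/2$. By the max-flow min-cut theorem, there are nonnegative edge weights with vertex sums $b$ provided that $b(S)+b(T)\le\nu-\phi|M|/2$ for all $S,T$ as in \eqref{E:hole}. Put $\Delta=\nu-|S|-|T|$. At least $|M|-(\Delta+|S|)$ vertices of $T$ are covered by $M$, and $\frac\phi2(\Delta+|S|)\le\Delta$ by \eqref{E:hole}. Therefore
\[
b(S)+b(T)\le\nu-\Delta-\tfrac\phi2\big(|M|-\Delta-|S|\big)\le\nu-\tfrac\phi2|M|,
\]
and the weights exist. Adding $\phi/2$ on each edge of $M$ gives a doubly stochastic matrix. By Birkhoff's theorem it is an average of perfect matchings of $\Gamma$, and one of these is as required in (\ref{X:extend}).

For (\ref{X:colors}), take a matching $M$ that is maximal subject to two conditions: the ends of each edge have different colors, and the left ends of different edges have different colors. We claim that $|M|\ge\phi c/4$. Otherwise the number $c'$ of colors that appear on no left end exceeds $3c/4$, and so is at least $2$. Let $S$ consist of the left vertices having one of the $\lfloor c'/2\rfloor$ rarest such colors. Then $c/4<|S|\le\nu/2$. By maximality, each neighbor of $S$ has one of these colors or is covered by $M$. Thus $(1+\phi)|S|\le|S|+|M|$, a contradiction.

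By (\ref{X:extend}), some perfect matching contains at least $\phi^2c/8$ edges of $M$. At least that many colors are then joined to another color, which lowers the number of components by at least $\phi^2c/16$.
\end{proof}

\section{Key Results}

We prove two results here. The first shows that when $h>1$, every set of vertices sends exponentially large weight outside any set of about its own size. The second builds a Hamilton cycle in $W^{\otimes m}$ with many places at which it can be rerouted. In Section \ref{S:ham} we apply the first to most of the coordinates and the second to the remaining $O(\ln t)$.

We begin by translating $h$ into a statement about chains. Dualities of this kind between norm inequalities and entropy inequalities are familiar from hypercontractivity \cite{AG} and its reverse form \cite{MOS}.

\begin{lemma}\label{L:dual}
Suppose that $h>0$. For every probability vector $\sigma$ there is a chain $K$ with $H(\sigma K)\ge H(\sigma)$ and $r(\sigma,K)\ge\ln h$.
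\end{lemma}

\begin{proof}
The functions $a(K)=H(\sigma K)-H(\sigma)$ and $b(K)=r(\sigma,K)-\ln h$ are continuous and concave on the compact convex set of chains. So the points of $\mathbb R^2$ lying coordinatewise below some $(a(K),b(K))$ form a closed convex set. If this set misses the origin, then by separation there is $p\in[0,1]$ with $\max_K\big((1-p)a(K)+pb(K)\big)<0$. By continuity we may take $0<p<1$. It therefore suffices to find, for each $p\in(0,1)$, a chain with $(1-p)a+pb\ge0$.

Let $J$ be the support of $\sigma$. Among vectors $f$ that are positive on $J$ and zero elsewhere, maximize
\[
\sum_{i\in J}\sigma_i\ln f_i-\ln\|Pf\|_p.
\]
This expression is invariant under scaling. It tends to $-\infty$ at the boundary of the simplex $\|f\|_1=1$, since $\|Pf\|_p\ge h\|f\|_p\ge h$ there. So a maximizer exists. Scale it so that $g=Pf$ has $\|g\|_p=1$. The first-order conditions are
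\[
\sigma_i=f_i\sum_{j\in N(i)}P_{ij}g_j^{p-1}\qquad(i\in J).
\]
We may thus define a chain by $K_{ij}=f_iP_{ij}g_j^{p-1}/\sigma_i$ for $i\in J$ and $j\in N(i)$, choosing the rows outside $J$ arbitrarily. Then $\tau=\sigma K$ has $\tau_j=g_j^p$, and
\[
r(\sigma,K)=-H(\sigma)-\sum_{i\in J}\sigma_i\ln f_i-\frac{1-p}pH(\tau).
\]
By Jensen's inequality,
\[
(1-p)a(K)+pb(K)=-\sum_{i\in J}\sigma_i\ln\frac{f_i^p}{\sigma_i}-p\ln h\ge-p\ln\big(h\|f\|_p\big)\ge0,
\]
where the last step uses $h\|f\|_p\le\|g\|_p=1$.
\end{proof}

\begin{theorem}\label{T:expand}
Let $P$ be fully indecomposable with $h>1$. There are constants $\delta>0$ and $\phi\in(0,\frac13]$ such that, for all large $s$ and all $S,U\subseteq[k]^s$ with $|S|\le k^s/2$ and $|U|\le(1+\phi)|S|$,
\[
P^{\otimes s}(S,\overline U)\ge e^{\delta s}|S|.
\]
\end{theorem}

\begin{proof}
Put $\delta=\frac15\ln h$, fix a balanced chain $Q_0$, and choose $\epsilon\in(0,1)$ with $(1-\epsilon)\ln h+\epsilon\ln\omega\ge4\delta$. For each $\sigma$ let $K_\sigma=(1-\epsilon)K+\epsilon Q_0$, where $K$ is given by Lemma \ref{L:dual}. By concavity,
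\[
r(\sigma,K_\sigma)\ge4\delta\qquad\text{and}\qquad H(\sigma K_\sigma)-H(\sigma)\ge\epsilon\big(H(\sigma Q_0)-H(\sigma)\big).
\]
Since $\sigma^*$ is the unique maximizer of entropy, $K_{\sigma^*}$ is doubly stochastic. Hence $Q=\frac12(K_{\sigma^*}+K_{\sigma^*}^T)$ is balanced, and $r(\sigma^*,Q)\ge4\delta$ by concavity and the symmetry of $P$. Let $\phi$ be the constant of Lemma \ref{L:basic}(\ref{B:gap}) for $Q$.

Define the \emph{core} $\mathcal C=\{\sigma:r(\sigma,Q)>3\delta\}$, a relatively open set containing $\sigma^*$. By Lemma \ref{L:basic}(\ref{B:gap}) and compactness, there is $\eta>0$ such that
\begin{equation}\label{E:gain}
H(\sigma K_\sigma)\ge H(\sigma)+2\eta\qquad\text{for all }\sigma\notin\mathcal C.
\end{equation}
To a word $x$ with signature $\sigma$ assign the chain $K=Q$ if $\sigma\in\mathcal C$, and $K=K_\sigma$ otherwise. Put $\tau=\sigma K$ and give the pair $(x,y)$ \emph{mass} $K^{\otimes s}_{xy}$. Call the pair \emph{good} if
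\[
P^{\otimes s}_{xy}\ge e^{2\delta s}K^{\otimes s}_{xy}\qquad\text{and}\qquad\tau^{\otimes s}(y)\le e^{-s(H(\tau)-\eta)}.
\]
The pairs starting at $x$ have total mass $1$. By Lemma \ref{L:typical} and Chebyshev's inequality, those that are not good have total mass $O(1/s)$, uniformly in $x$. It is enough to show that the good pairs in $S\times\overline U$ have mass $\Omega(|S|/s^k)$, because the first inequality then gives the theorem. We may assume that $S$ is nonempty.

Suppose first that the set $S'$ of words in $S$ with signature in $\mathcal C$ has $|S'|\ge(1-\phi)|S|$. Then $|U|\le(1+3\phi)|S'|$, and Lemma \ref{L:basic}(\ref{B:gap}) gives $Q^{\otimes s}(S',\overline U)\ge\phi|S'|$. So the good pairs in $S'\times\overline U$ have mass at least $(\phi-O(1/s))|S'|$, which is enough.

Otherwise there is a signature $\sigma\notin\mathcal C$ shared by a set $S'\subseteq S$ with $|S'|\ge\phi|S|/(s+1)^k$. Every $x\in S'$ has $\sigma^{\otimes s}(x)=e^{-sH(\sigma)}$, and $\sigma^{\otimes s}K^{\otimes s}=\tau^{\otimes s}$. If $y$ forms a good pair with some word of $S'$, then by \eqref{E:gain},
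\[
\sum_{x\in S'}K^{\otimes s}_{xy}\le e^{sH(\sigma)}\tau^{\otimes s}(y)\le e^{-\eta s}.
\]
The good pairs in $S'\times U$ therefore have mass at most $|U|e^{-\eta s}=o(|S'|)$. This leaves mass $(1-o(1))|S'|$ on good pairs in $S'\times\overline U$.
\end{proof}

We turn to the second result. A \emph{hub} in a digraph is a pair $(I,O)$ of nonempty vertex sets of equal size such that every pair in $I\times O$ is an arc. We call $I$ its inputs and $O$ its outputs. A \emph{hub system} is a family of hubs in which each vertex is an input exactly once and an output exactly once. Its \emph{excess} is the number of vertices minus the number of hubs.

The \emph{frame} of a hub system is a directed multigraph whose nodes are the hubs. It has one arc for each vertex $v$, running from the hub where $v$ is an output to the hub where $v$ is an input. We identify $v$ with this arc, so all the inputs and outputs of a hub lie in one component of the frame. The following is the classical argument behind de Bruijn sequences.

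\begin{obs}\label{O:euler}
A hub system yields a cycle factor with one cycle for each component of its frame, consisting of the vertices in that component.
\end{obs}

Indeed, each node has equal in-degree and out-degree, so each component has an Euler circuit. If $v$ follows $u$ in the circuit, then $u$ is an input and $v$ an output of one hub, so $(u,v)$ is an arc.

For the rest of this section $P$ is fully indecomposable. Fix a balanced chain $Q$ and its constant $\phi$. The largest entry $q$ of $Q$ is less than $1$ by Lemma \ref{L:basic}(\ref{B:conn}). Fix $\ell\ge4$ with $q^\ell<\phi$ and $2^\ell>5+5/\phi$, put $Y=[k]^\ell$, and fix a word $z\in Y$.

Call two words of $Y$ \emph{twins} if they differ in exactly one coordinate and their letters there are adjacent in $W'$. Each word has at least $\ell$ twins, and twins have at least $2^{\ell-1}\ge8$ common neighbors in $W^{\otimes\ell}$. The graph of twins is the $\ell^{\rm th}$ Cartesian power of $W'$. A Cartesian product of two connected graphs, each with at least two vertices, is $2$-connected. So the graph of twins remains connected when $z$ is deleted.

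\begin{lemma}\label{L:flex}
\begin{enumerate}
\item\label{F:avoid} For every permutation $\psi$ of $Y$, there is a cycle factor $\pi$ of $W^{\otimes\ell}$ with $\pi(y)\ne\psi(y)$ for all $y$.
\item\label{F:hubs} For all twins $x,x'\in Y\setminus\{z\}$, there is a hub system of $W^{\otimes\ell}$ in which $x$ and $x'$ are inputs of the same hub, $z$ is one of two inputs of a hub, and $z$ is one of two outputs of a hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the bipartite graph on two copies of $Y$ whose edges are the arcs of $W^{\otimes\ell}$. Its perfect matchings are the cycle factors. Delete from $B$ any edges of the form $(y,\psi(y))$. Let $S$ be a nonempty subset of one side with $|S|\le|Y|/2$, and let $U$ be its remaining neighborhood. Then $Q^{\otimes\ell}(S,\overline U)\le q^\ell|S|<\phi|S|$, so $|U|>(1+3\phi)|S|$ by Lemma \ref{L:basic}(\ref{B:gap}). Hence the remaining graph is a $\phi$-expander, and Lemma \ref{L:matching}(\ref{X:extend}) with $M$ empty proves (\ref{F:avoid}). It also follows that $B$ is a $\phi$-expander.

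Next, any six disjoint edges of $B$ extend to a perfect matching. If not, K\"onig's theorem gives nonempty sets $S,T$ on opposite sides, with no edges between them and $|S|+|T|\ge|Y|-5$. Say $|S|\le|T|$. By \eqref{E:hole} we have $|S|\le5/\phi$, so $|Y|-|T|\le5+5/\phi$. But a vertex of $S$ has at least $2^\ell$ neighbors, all outside $T$, which contradicts the choice of $\ell$.

Now choose a twin $z'$ of $z$ outside $\{x,x'\}$. As twins have at least eight common neighbors, we can greedily choose three hubs
\[
(\{x,x'\},O_1),\qquad(\{z,z'\},O_2),\qquad(I_3,\{z,z'\})
\]
with disjoint input sets and disjoint output sets. Take two disjoint edges of $B$ from each hub, extend these six edges to a perfect matching, and make each new edge a hub of size one. This proves (\ref{F:hubs}).
\end{proof}

\begin{lemma}\label{L:merge}
Suppose that $W^{\otimes m}$ has a cycle factor $\rho$ with $c$ cycles, each of length at least $L$.
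\begin{enumerate}
\item\label{G:double} $W^{\otimes(\ell+m)}$ has a cycle factor whose cycles all have length at least $2L$.
\item\label{G:merge} If $L\ge|Y|$, then $W^{\otimes(\ell+m)}$ has a hub system of excess at least $k^m$ whose frame has at most $\max\{1,c-1\}$ components, each with at least $L$ arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the vertices of $W^{\otimes(\ell+m)}$ as pairs $(y,a)$ with $y\in Y$ and $a\in[k]^m$, and call $Y\times\{a\}$ the \emph{layer} of $a$.

For each cycle $a_1,\dots,a_j$ of $\rho$, choose cycle factors $\pi_1,\dots,\pi_j$ of $W^{\otimes\ell}$ such that $\pi_j\circ\dots\circ\pi_1$ has no fixed point. Lemma \ref{L:flex}(\ref{F:avoid}) supplies a suitable $\pi_j$ whatever the others are. The map $(y,a_i)\mapsto(\pi_i(y),\rho(a_i))$ then proves (\ref{G:double}).

For (\ref{G:merge}), put $\rho'=\rho$ if $c=1$. If $c>1$, then by Lemma \ref{L:basic} there is a cycle factor $\rho'$ of $W^{\otimes m}$ containing an arc $(a^*,\rho'(a^*))$ between different cycles of $\rho$. Set $\rho_z=\rho'$, and $\rho_y=\rho$ for $y\ne z$. For each $a$ we shall choose a hub system $\cH_a$ of the kind given by Lemma \ref{L:flex}(\ref{F:hubs}). Each hub $(I,O)\in\cH_a$ gives the hub
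\[
\Big(I\times\{a\},\ \{(y,\rho_y(a)):y\in O\}\Big)
\]
of $W^{\otimes(\ell+m)}$. Since every $\rho_y$ is a permutation, these hubs form a hub system, and its excess is at least $k^m$. Call $(y,a)$ \emph{ordinary} if $y\ne z$. Every hub has an ordinary input and an ordinary output, and the ordinary outputs of the hubs from $\cH_a$ lie in the layer of $\rho(a)$.

Fix a cycle $a_1,\dots,a_j$ of $\rho$, so $j\ge|Y|$. We choose $\cH_{a_1},\cH_{a_2},\dots$ in order. At stage $i$, group the ordinary vertices in the layers of $a_1,\dots,a_i$ into the classes generated by belonging to a common hub from $\cH_{a_1},\dots,\cH_{a_{i-1}}$. At stage $1$ there are $|Y|-1$ classes. Because every hub has an ordinary input and an ordinary output, each class at stage $i$ meets the layer of $a_i$, and passing to the next stage creates no new class.

If there are at least two classes at stage $i<j$, then some twins $x,x'\ne z$ have $(x,a_i)$ and $(x',a_i)$ in different classes. We choose $\cH_{a_i}$ with $x$ and $x'$ as inputs of one hub, and the number of classes drops. In all other cases we choose any system from Lemma \ref{L:flex}(\ref{F:hubs}). At stage $j$ a single class remains.

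Each vertex $(z,a)$ shares a hub with an ordinary vertex of its own layer. So for every cycle $C$ of $\rho$, the whole of $Y\times C$ lies in one component of the frame. Finally, if $c>1$, then $(z,\rho'(a^*))$ is an output of a hub whose inputs are in the layer of $a^*$. Hence two of these $c$ sets lie in the same component.
\end{proof}

\begin{theorem}\label{T:hubs}
Let $P$ be fully indecomposable. There are positive integers $m_0$ and $\ell$ such that, for every $m=m_0+j\ell$ with $j\ge1$, the graph $W^{\otimes m}$ has a hub system with connected frame and excess at least $k^{m-\ell}$.
\end{theorem}

\begin{proof}
Start with any cycle factor of $W$, and apply Lemma \ref{L:merge}(\ref{G:double}) until all cycles have length at least $|Y|$. Then apply Lemma \ref{L:merge}(\ref{G:merge}) and Observation \ref{O:euler} repeatedly. The cycles stay long and their number falls, until some $W^{\otimes m_0}$ has a cycle factor with one cycle. Each further application gives the required hub system.
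\end{proof}

\section{Small Neighborhoods}

In this section we prove items (\ref{M:dec}) and (\ref{M:sub}) of Theorem \ref{T:main}. In both cases some set of vertices has too few neighbors.

\begin{lemma}\label{L:dec}
If $P$ is not fully indecomposable, then $G$ is not Hamiltonian for large $t$.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty proper subset of $[k]$ with $|N(I)|\le|I|$. Then $S=I^t$ satisfies $|N(S)|\le|S|$ in $G$. Label a Hamilton cycle by $\mathbb Z_n$. Both $S+1$ and $S-1$ lie in $N(S)$, so they are equal. Thus $S+2=S$ and $|S|\ge n/2$. This is impossible for large $t$, since $|S|\le(k-1)^t$.
\end{proof}

This proves item (\ref{M:dec}). To include the critical case $h=1$ in item (\ref{M:sub}), we need to know that the infimum is attained, possibly in the limit $p\to0$.

\begin{lemma}\label{L:attain}
Let $P$ be fully indecomposable with $h\le1$. Then at least one of the following holds.
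\begin{enumerate}
\item[(a)] There are $p\in(0,1]$ and a nonzero $f\ge0$ with $\|Pf\|_p\le\|f\|_p$.
\item[(b)] There is a positive vector $f$ with $\prod_i(Pf)_i\le\prod_if_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a convergent sequence of pairs $(p,f)$ with $\max_if_i=1$, along which $\|Pf\|_p/\|f\|_p$ is at most $2$ and tends to $h$. If $p$ has a positive limit, then (a) follows by continuity. Suppose that $p\to0$. For $\min_if_i^p\le y<1$, the set $\{i:f_i^p>y\}$ is nonempty and proper. Therefore
\[
\sum_j\max_{i\in N(j)}f_i^p=\int_0^1\big|N(\{i:f_i^p>y\})\big|\,dy\ge\sum_if_i^p+1-\min_if_i^p.
\]
The left side is at most $\omega^{-p}\|Pf\|_p^p\le(2/\omega)^p\sum_if_i^p$. It follows that
\[
1-\min_if_i^p\le k\big((2/\omega)^p-1\big)=O(p),
\]
so the entries of $f$ stay bounded away from zero. The ratio of norms then converges to the ratio of the geometric means of $Pf$ and $f$ at the limiting vector, which gives (b).
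\end{proof}

We shall find the sets with few neighbors among the level sets of $f^{\otimes t}$. For $S\subseteq[k]^t$ write $d_S(v)=\sum_{u\in S}P^{\otimes t}_{uv}$, and note that in $G$,
\begin{equation}\label{E:nbr}
\E|N(S)|\le\sum_v\min\{1,d_S(v)\}.
\end{equation}
Call a vector $f\ge0$ \emph{uneven} if it takes two different positive values on $N(j)$ for some letter $j$.

\begin{lemma}\label{L:level}
Let $f\ge0$ be nonzero and let $g=Pf$. For all $p\in(0,1)$, $D>0$ and $t\ge1$, there is a nonempty $S\subseteq[k]^t$ with
\[
\sum_v\min\Big\{1,\frac{d_S(v)}D\Big\}\le\frac1{(1-p)D^p}\Big(\frac{\|g\|_p}{\|f\|_p}\Big)^{pt}|S|.
\]
If $f$ is uneven, the right side may be multiplied by $(C/t)^{p/2}$, where $C$ depends only on $P$ and $f$.
\end{lemma}

\begin{proof}
For $y>0$ let $S_y=\{u:f^{\otimes t}(u)\ge y\}$. Suppose that numbers $\kappa_v$ satisfy
\begin{equation}\label{E:kappa}
d_{S_y}(v)\le\kappa_v\,g^{\otimes t}(v)/y\qquad\text{for all $v$ and $y$}.
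\end{equation}
Integrate over $(0,\infty)$ against $py^{p-1}\,dy$. The integral of $|S_y|$ is $\|f\|_p^{pt}$, and the integral of $\min\{1,b/y\}$ is $b^p/(1-p)$. Hence some nonempty $S=S_y$ satisfies
\begin{equation}\label{E:avg}
\sum_v\min\Big\{1,\frac{d_S(v)}D\Big\}\le\frac{\sum_v\big(\kappa_vg^{\otimes t}(v)\big)^p}{(1-p)D^p\|f\|_p^{pt}}\,|S|.
\end{equation}
Since $g^{\otimes t}(v)=\sum_uP^{\otimes t}_{uv}f^{\otimes t}(u)$, we may always take $\kappa_v=1$. This proves the first claim.

Now let $f$ take two positive values on $N(j)$, and let $\nu(v)$ count the occurrences of $j$ in $v$. If $g^{\otimes t}(v)=0$, then $d_{S_y}(v)=0$. Otherwise choose $u$ with probability $P^{\otimes t}_{uv}f^{\otimes t}(u)/g^{\otimes t}(v)$, and put $Z=\ln f^{\otimes t}(u)$. The letters of $u$ are independent, and $\nu(v)$ of the terms $\ln f_{u_i}$ are copies of one fixed nonconstant variable. So \eqref{E:anti} applies to $Z$. As
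\[
d_{S_y}(v)=g^{\otimes t}(v)\,\E\big[e^{-Z}\one_{\{Z\ge\ln y\}}\big]\le\frac{g^{\otimes t}(v)}y\sum_{i\ge0}e^{-i}\,\Prob(i\le Z-\ln y<i+1),
\]
we obtain \eqref{E:kappa} with $\kappa_v=C_1/\sqrt{1+\nu(v)}$ for a constant $C_1$.

The numerator in \eqref{E:avg} equals $\|g\|_p^{pt}\,\E\kappa_V^p$, where the word $V$ has independent letters with probabilities proportional to $g_i^p$. Here $\nu(V)$ is binomial with $t$ trials and success probability at least $\theta=g_j/(k\max_ig_i)>0$, whatever the value of $p$. Hence $\E[1/(1+\nu(V))]\le1/(\theta t)$, and Jensen's inequality gives $\E\kappa_V^p\le(C_1^2/(\theta t))^{p/2}$.
\end{proof}

\begin{lemma}\label{L:deficient}
Let $P$ be fully indecomposable with $h\le1<c_1$. For all large $t$ there is a nonempty set $S\subseteq[k]^t$ with $\E|N(S)|\le(1-1/t)|S|$.
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{L:attain} and let $g=Pf$. Suppose first that (b) holds. As $c_1>1$, the vector $f$ is not constant, and as $W'$ is connected, it is uneven. Expanding in $p$ gives $\sum_ig_i^p/\sum_if_i^p\le1+O(p^2)$. We apply Lemma \ref{L:level} with $D=1$ and $p=1/t$. By \eqref{E:nbr}, the resulting set has
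\[
\frac{\E|N(S)|}{|S|}\le\big(1+O(1/t)\big)\Big(\frac Ct\Big)^{1/(2t)}=1-\frac{\ln t}{2t}+O(1/t),
\]
as required.

Suppose now that (a) holds. Then $p<1$, because $\|g\|_1\ge c_1\|f\|_1$. If $f$ is uneven, Lemma \ref{L:level} gives a set with $\E|N(S)|=O(t^{-p/2})|S|$, and we are done.

If $f$ is not uneven, then the sets of letters on which it takes its various positive values have disjoint neighborhoods. Both $\|f\|_p^p$ and $\|Pf\|_p^p$ split as sums over these sets. So for one such set $I$ we may replace $f$ by $\one_I$, and $g$ by $P\one_I$, and have $\sum_jg_j^p\le|I|$. Now $g$ is not constant on its support $N(I)$, since otherwise
\[
\sum_jg_j^p=\Big(\sum_jg_j\Big)^p|N(I)|^{1-p}\ge(c_1|I|)^p|I|^{1-p}>|I|.
\]
Take $S=I^t$, so that $d_S=g^{\otimes t}$. Let $V$ have independent letters with probabilities proportional to $g_j^p$, and put $Z=\ln g^{\otimes t}(V)$. By \eqref{E:nbr} and \eqref{E:anti},
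\[
\E|N(S)|\le\Big(\sum_jg_j^p\Big)^t\,\E\min\{e^{-pZ},e^{(1-p)Z}\}=O(t^{-1/2})|S|.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:sub}
If $P$ is fully indecomposable and $h\le1$, then the number of vertices missed by a largest matching of $G$ tends to infinity in probability.
\end{theorem}

\begin{proof}
Suppose first that $c_1\le1$. In this case $G$ has many isolated vertices, as in \cite{RY}, and we include the short argument. The first row of $P$ has at least two positive entries, so its largest entry $\theta$ is less than $1$. Consider the $t$ words with one letter $2$ and all other letters $1$. Each has expected degree at most $k$, and each pair containing one of them is an edge with probability at most $\theta^{t-1}$. Asymptotically almost surely there is no edge among these words. Each of them, independently, has no edge to the rest of $G$ with probability at least $e^{-2k}$ when $t$ is large. So the number of isolated vertices tends to infinity in probability.

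Now let $c_1>1$ and take $S$ from Lemma \ref{L:deficient}. Every vertex has expected degree at least $c_1^t-1$, so $|S|\ge\E|N(S)|\ge c_1^t-1$. Let $X_v$ be the indicator of $v\in N(S)$. For $v\ne w$, the variables $X_v$ and $X_w$ are independent unless both vertices are in $S$, in which case they share only the pair $vw$. Let $z_{vw}$ be the probability that $v$ has no neighbor in $S\setminus\{w\}$. For distinct $v,w\in S$,
\[
\operatorname{Cov}(X_v,X_w)=P^{\otimes t}_{vw}(1-P^{\otimes t}_{vw})z_{vw}z_{wv}\le P^{\otimes t}_{vw}z_{vw}.
\]
The right side is the probability that $w$ is the only neighbor of $v$ in $S$, so its sum over $w$ is at most $\E X_v$. Hence $\operatorname{Var}|N(S)|\le2\,\E|N(S)|\le2|S|$. By Chebyshev's inequality, $|N(S)|\le(1-\frac1{2t})|S|$ with probability at least $1-8t^2/|S|=1-o(1)$. When this happens, every matching misses at least $|S|/(2t)$ vertices of $S$.
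\end{proof}

A Hamilton cycle contains a matching that misses at most one vertex, so Theorem \ref{T:sub} proves item (\ref{M:sub}) of Theorem \ref{T:main}.

\section{Hamilton Cycles}\label{S:ham}

We now combine Theorems \ref{T:expand} and \ref{T:hubs} to prove item (\ref{M:ham}). We use perfect matchings to form a covering graph of a fixed frame, and we choose the matchings so that the cover is connected.

\begin{theorem}\label{T:ham}
Let $P$ be fully indecomposable with $h>1$, and let $\delta$ be as in Theorem \ref{T:expand}. For all large $t$, the graph $G$ is Hamiltonian with probability at least $1-\exp(-e^{\delta t/2})$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:hubs}, there is $m=O(\ln t)$ such that $W^{\otimes m}$ has a hub system $\cH$ with connected frame and excess at least $t^2$. Put $s=t-m$ and write the vertices of $G$ as pairs $(x,a)$ with $x\in[k]^s$ and $a\in[k]^m$. Let $J^+(a)$ be the hub with $a$ as an input, and $J^-(a)$ the hub with $a$ as an output.

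For $x,y\in[k]^s$ and $a\in[k]^m$, define the bundle
\[
E(x,y,a)=\big\{\big((x,a),(y,b)\big):b\text{ is an output of }J^+(a)\big\},
\]
and put $q_{xy}=\frac12\omega^mP^{\otimes s}_{xy}$. The bundles are disjoint sets of arcs. Form a random digraph by including each arc of each $E(x,y,a)$ independently with probability $q_{xy}$. An arc $(u,v)$ in this bundle has $P^{\otimes t}_{uv}\ge2q_{xy}$, because $a\sim b$. So after forgetting directions and loops, the digraph can be coupled to be a subgraph of $G$.

The arcs in a bundle have a common tail, so a directed Hamilton cycle uses at most one of them. By Lemma \ref{L:McD}, it suffices to find a directed Hamilton cycle, with the stated probability, in the digraph $G'$ that contains each whole bundle independently with probability $q_{xy}$.

For each $a$, let $\Gamma_a$ be the bipartite graph on two copies of $[k]^s$ in which $xy$ is an edge when $E(x,y,a)$ is present in $G'$. Let $\phi$ be as in Theorem \ref{T:expand}. If $\Gamma_a$ is not a $\phi$-expander, then there are $S$ and $U$ as in that theorem, with $S$ nonempty, and with no edges between $S$ and $\overline U$. Summing over $j=|S|$, the probability that this happens for some $a$ is at most
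\[
2k^m\sum_{j\ge1}k^{sj}(k^s+1)^{2j}\exp\big(-\tfrac12\omega^me^{\delta s}j\big)\le\exp(-e^{\delta t/2}).
\]
We may therefore assume that every $\Gamma_a$ is a $\phi$-expander.

Suppose that we choose a perfect matching $\pi_a$ in each $\Gamma_a$, viewed as a permutation of $[k]^s$. For $y\in[k]^s$ and $J=(I,O)\in\cH$, the pair
\[
\Big(\{(\pi_a^{-1}(y),a):a\in I\},\ \{y\}\times O\Big)
\]
is a hub of $G'$, which we denote by $(y,J)$. These hubs form a hub system. In its frame, the arc $(x,a)$ runs from $(x,J^-(a))$ to $(\pi_a(x),J^+(a))$. By Observation \ref{O:euler}, it remains to choose the $\pi_a$ so that this frame is connected.

Fix a spanning tree of the frame of $\cH$, ignoring directions. For each arc $a$ of the tree choose $\pi_a$ arbitrarily, which Lemma \ref{L:matching}(\ref{X:extend}) allows. The corresponding arcs $(x,a)$ split the nodes $(y,J)$ into $k^s$ components, each containing exactly one node for each $J\in\cH$. As we add further arcs, every component will be a union of these, and so will contain the same number of nodes for each $J$.

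More than $t^2$ arcs $a$ lie outside the tree, and we treat them one at a time. Color the left vertex $x$ of $\Gamma_a$ by the current component of $(x,J^-(a))$, and the right vertex $y$ by the current component of $(y,J^+(a))$. Each color appears the same positive number of times on both sides. If there are at least two colors, Lemma \ref{L:matching}(\ref{X:colors}) provides a choice of $\pi_a$ that multiplies the number of components by at most $1-\phi^2/16$. If there is only one, we choose $\pi_a$ arbitrarily. Since $k^s(1-\phi^2/16)^{t^2}<1$ for large $t$, the frame is connected at the end.
\end{proof}

This proves item (\ref{M:ham}). The remaining item follows by rescaling $P$.

\begin{theorem}\label{T:pack}
Let $P$ be fully indecomposable with $h>1$, and fix $\theta>1$. Asymptotically almost surely, the maximum number of edge-disjoint Hamilton cycles in $G$ is between $\lfloor(h/\theta)^t\rfloor$ and $(\theta h)^t$.
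\end{theorem}

\begin{proof}
We may assume that $\theta<h$. Color the edges of $G$ independently and uniformly with $\lfloor(h/\theta)^t\rfloor$ colors. Each color class stochastically dominates the stochastic Kronecker graph generated by $P'=(\theta/h)P$. This matrix is fully indecomposable and has $h(P')=\theta>1$. By Theorem \ref{T:ham} and a union bound, asymptotically almost surely every class is Hamiltonian.

For the upper bound, choose $p$ and $f$ with $\|Pf\|_p<\theta h\|f\|_p$. By continuity we may take $p<1$. Lemma \ref{L:level} with $D=(\theta h)^t$ gives a nonempty $S$ with $\sum_v\min\{1,d_S(v)/D\}=o(|S|)$. Let $U=\{v:d_S(v)\ge D\}$. Then $|U|=o(|S|)$, and the expected number of adjacent ordered pairs in $S\times\overline U$ is $o(D|S|)$. Asymptotically almost surely there are fewer than $D|S|/2$ such pairs. Each Hamilton cycle, once oriented, contains at least $|S|-|U|\ge|S|/2$ of them, and edge-disjoint cycles contain different ones.
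\end{proof}

\begin{proof}[Proof of Corollary \ref{C:special}]
If $Q$ is doubly stochastic, then $\|Qf\|_p\ge\|f\|_p$ for $0<p\le1$, by concavity of $z^p$. So $P\ge cQ$ entrywise implies $h\ge c$.

In the first part, $P\ge\left[\begin{smallmatrix}\gamma&\beta\\ \beta&\gamma\end{smallmatrix}\right]$ and $c_1=\beta+\gamma$, so $h=\beta+\gamma$. If $\beta+\gamma>1$, then all entries are positive and $P$ is fully indecomposable. The claim follows from Theorem \ref{T:main}.

In the second part let $P$ be the adjacency matrix of $W$, so that $G$ is the direct power with any loops removed. If $P$ is fully indecomposable, then $P\ge Q/q$, where $Q$ is balanced and $q<1$ is its largest entry. Hence $h>1$, and items (\ref{M:dec}) and (\ref{M:ham}) of Theorem \ref{T:main} finish the proof.
\end{proof}

\section{Concluding Remarks}

The two ends of the range of exponents in the definition of $h$ have familiar meanings. At $p=1$ we recover the connectivity parameter $c_1$. At $p=0$, where the ratio of norms becomes a ratio of geometric means, the infimum over $f$ is the $k^{\rm th}$ root of the capacity of $P$ from the theory of matrix scaling. The exponents in between cannot be omitted. Take $k=20$, let $P_{ij}=P_{ji}=1/3200$ when $i\le2$ and $j\ne3$, and let all other entries be $1$. Then $c_1>1$. There are $72$ small entries, so the inequality of arithmetic and geometric means bounds the ratio at $p=0$ below by $20\cdot3200^{-72/400}>4$. However, $f=\one_{\{1,2\}}$ has $\sum_j(Pf)_j^{1/2}=\sqrt2+19/40<2$, and so $h<1$.

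Theorem \ref{T:main} leaves nothing undecided about the existence of Hamilton cycles, but it treats perfect matchings only for fully indecomposable matrices. Other matrices can generate graphs with perfect matchings, as $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ shows. A full classification would have to account for sets with $|N(I)|=|I|$ and for the parities of the components.

It would also be interesting to find the thresholds for triangle factors and for powers of Hamilton cycles. A single chain describes one edge, so for these one would need joint distributions on the letters of several words. We do not know whether the resulting entropy conditions have a form as simple as $h>1$.

\end{document}
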